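\documentclass[aps,pre,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Boundary of the Coherent Phase in Globally Coupled Duffing Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimada and Moriya found numerically that a globally coupled lattice of Duffing flows (GCFL) has essentially the phase diagram of a globally coupled map lattice (GCML). In this paper the boundary between the coherent and two-clustered regimes of their model is determined rigorously for large forcing amplitude $A$. For all but countably many values of the friction $k$, the coupling above which every solution synchronizes, for every lattice size, is $(c_*(k)+o(1))A^{1/12}$. The constant $c_*(k)$ is expressed through the parameter-free equation $v''+v^3=s$. Below this boundary, large lattices have periodic two-clustered solutions and, in a sequence of windows of $A$, two-clustered attractors. In contrast, the GCML built from the stroboscopic map of the same oscillator synchronizes globally at a coupling of order $\ln A$. Thus the element map fixes the linear stability of the coherent state but does not fix the phase diagram.
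\end{abstract}
\maketitle

\section{Introduction}

In Kaneko's globally coupled map lattice (GCML) \cite{kaneko}, $N$ copies of a map $P$ are iterated and then pulled toward their average:
\begin{equation}\label{gcml}
z_i(n+1)=(1-\varepsilon)P(z_i(n))+\frac{\varepsilon}{N}\sum_{j=1}^N P(z_j(n)).
\end{equation}
For the logistic map, lowering $\varepsilon$ leads from a coherent phase through a two-clustered phase to a turbulent one.

Shimada and Moriya \cite{sm} replaced the maps by Duffing flows, $\ddot x+k\dot x+x^3=A\cos t$, contracted toward their mean by a factor $1-\varepsilon_D$ at each time step $\Delta t$. Simulations of this GCFL at $A=7.5$ showed the same sequence of phases. They concluded that the universality of the elements carries over to the systems, and they matched the couplings by
\begin{equation}\label{rule}
(1-\varepsilon_D)^{2\pi/\Delta t}\approx(1-\varepsilon)^2 .
\end{equation}
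They also noticed that the two-clustered band of the flows lies somewhat above the position given by this rule.

Where does the two-clustered regime of the flows end? Two general tools are available. The first is linear stability theory \cite{fy,pc}, by which the coherent state is stable when the coupling rate exceeds the Lyapunov exponent of the element. It says nothing about distant attractors. The second is the Lyapunov-function method for global synchronization, developed for lattices of dissipative oscillators by Afraimovich, Chow and Hale \cite{ach,hale}. For the present model this method bounds the stiffness $3x^2$ by its maximum, of order $A^{2/3}$, and leads to a sufficient coupling of order $A^{1/3}$. We know of no earlier sharp result.

We obtain the exact asymptotic boundary. It is of order $A^{1/12}$, while the linear threshold and the global threshold of the corresponding GCML are $O(\ln A)$. The discrepancy from \eqref{rule} therefore grows without bound.

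Several ingredients are known. The strongly forced single oscillator was studied asymptotically by Byatt-Smith \cite{bs} and by Eilenberger and Schmidt \cite{es}. Solitary states, in which a few elements leave a large cluster, are familiar in other networks \cite{jaros,schuelen}. Here they arise from the classical bistability of a driven anharmonic oscillator \cite{ll}, the drive being the ringing of the majority cluster.

Section~\ref{sec:model} describes the model and states the results. Section~\ref{sec:reduction} reduces the flows to an amplitude equation. Section~\ref{sec:coherent} proves synchronization above the boundary, and Sec.~\ref{sec:two} constructs the two-clustered states below it.

\section{Duffing GCFL}\label{sec:model}

\subsection{Construction of the two lattices}

Put $\varepsilon_D=\gamma\Delta t$, let $\Delta t\to0$, and shift time by a quarter period. The model of \cite{sm} becomes
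\begin{equation}\label{gcfl}
\dot x_i=y_i+\gamma(\langle x\rangle-x_i),\qquad
\dot y_i=-ky_i-x_i^3+A\sin t+\gamma(\langle y\rangle-y_i),
\end{equation}
where $\langle\cdot\rangle$ is the mean over the $N$ elements and $k>0$ is fixed. A solution \emph{synchronizes} if all differences between elements tend to zero. Let $\gamma_c(A)$ be the least number such that, for every $\gamma>\gamma_c(A)$ and every $N$, every solution synchronizes.

Equation \eqref{gcfl} is invariant under $(x,y,t)\to(-x,-y,t+\pi)$. As usual for such systems \cite{sw}, we use the half-period map of one oscillator,
\[
P:(x,y)(0)\mapsto-(x,y)(\pi),\qquad \det DP=\lambda\equiv e^{-\pi k}.
\]
Its square is the Poincar\'e map. The \emph{matched GCML} is \eqref{gcml} with this $P$ and with $1-\varepsilon=e^{-\pi\gamma}$, which is the rule \eqref{rule}. The two lattices have the same coherent orbits and the same linearization about them.

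We work in the scaled variables
\[
\nu=A^{-1/4},\quad s=t/\nu,\quad z=(v,u)=(\nu x,\nu^2y),\quad
\kappa=k\nu,\quad g=\gamma\nu,\quad T=\pi/\nu,\quad \Lambda=A^{1/12}=\nu^{-1/3}.
\]
Each element then obeys
\begin{equation}\label{scaled}
v'=u,\qquad u'=-\kappa u-v^3+f(s),\qquad f(s)=\nu^{-1}\sin\nu s,
\end{equation}
with the coupling $g(\langle z\rangle-z_i)$ added to $z_i'$.

\subsection{Phase boundary}

Let $H=u^2/2+v^4/4-fv$. The action $J(z,f)$ is the area enclosed by the level curve of $H$ through $z$, divided by $2\pi$. Near a zero of the force, \eqref{scaled} tends to
\begin{equation}\label{limit}
v''+v^3=s .
\end{equation}
For the solution of \eqref{limit} with $z(0)=z$, define the outgoing and incoming actions
\[
I_\pm(z)=\lim_{s\to\pm\infty}J(z(s),s).
\]
Friction multiplies the action by $\lambda$ between two zeros of the force. The largest outgoing action that can be sustained is therefore
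\begin{equation}\label{Istar}
I_*(k)=\max\{I_+(z):\ I_-(z)\le e^{-\pi k}I_+(z)\}.
\end{equation}
Lemma~\ref{lem:passage} shows that the limits exist and that $0<I_*<\infty$. Put
\begin{equation}\label{cstar}
c_*(k)=\frac7{24}\,\mu(k)I_*(k),\qquad
\mu(k)=\min_{0<t<\pi}\frac{e^{-kt}}{(\sin t)^{2/3}}=\Big(1+\frac{9k^2}4\Big)^{1/3}e^{-kt_k},
\end{equation}
where $t_k=\pi/2+\arctan(3k/2)$ is the minimizing time. The function $c_*$ is positive and decreasing. Hence it equals its right limit $c_*(k+0)$ for all but countably many $k$.

\begin{theorem}\label{th1}
Let $k>0$.

(a) There is a constant $C$ such that, for large $A$, every $N$ and $\gamma\ge(\ln A)/12\pi+C$, the coherent solutions of the GCFL are linearly stable against differences between elements, and every orbit of the matched GCML synchronizes.

(b) The boundary of the GCFL satisfies
\[
c_*(k+0)\le\liminf_{A\to\infty}\frac{\gamma_c(A)}{A^{1/12}}
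\le\limsup_{A\to\infty}\frac{\gamma_c(A)}{A^{1/12}}\le c_*(k).
\]
\end{theorem}

Part (a) is an estimate for one oscillator and serves for comparison. The lower bound in (b) follows from the next result.

\begin{theorem}\label{th2}
Let $0<c<c_*(k+0)$. There are $A_0,\gamma_0,\sigma_0>0$ with the following property. If $A\ge A_0$, $\gamma_0\le\gamma\le cA^{1/12}$, and the population ratio $\vartheta=m/N$ satisfies $0<\gamma\vartheta\le\sigma_0$, then the GCFL has a $2\pi$-periodic solution with two distinct clusters, of $N-m$ and $m$ elements.
\end{theorem}

\begin{theorem}\label{th3}
Let $0<c<c_*(k)=c_*(k+0)$ and $\gamma=cA^{1/12}$. For every large $A_0$, the interval $[A_0,A_0+A_0^{3/4}]$ contains a nonempty open set of $A$ with the following property. For all sufficiently small $\vartheta=m/N>0$, the GCFL has a compact invariant set that is asymptotically stable in $\mathbb R^{2N}$ and consists of states with two distinct clusters, of $N-m$ and $m$ elements.
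\end{theorem}

Below, constants may depend on $k$ and on stated bounds, but never on $A$, $\gamma$ or $N$. By symmetry it suffices to treat $0\le s\le T$. We write $z_i$ for the state at $s=0$ and $\hat z_i=-z_i(T)$ for its image. For \eqref{limit} with $s<0$ we likewise use $-z$ and $f=|s|$. Derivatives of maxima are upper right derivatives.

\section{Nonlinearity Reduction}\label{sec:reduction}

\subsection{Amplitude equation}

Away from the zeros of the force, an element rings about the moving equilibrium $v=f^{1/3}$. Put
\[
K=\tfrac7{12}f^{-2/3},\qquad r=f^{-5/3}.
\]

\begin{lemma}\label{lem:nf}
Fix $W>0$. For sufficiently large $f$, the region $J\le Wf$ carries a complex coordinate $b=b(z,s)$ with the following properties, both for \eqref{scaled} and for \eqref{limit}.

(i) We have $|b|=\sqrt J+O(f^{-5/6})$, and the sets $\{|b|\le\mathrm{const}\}$ are convex in the $z$ plane. A single oscillator obeys $|b|'=-\kappa|b|/2+O(f^{-11/6})$.

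(ii) For bounded $b$, a single oscillator obeys
\begin{equation}\label{nf}
b'=\big(-i\omega+iK|b|^2-\kappa/2\big)b+R(b,s),\qquad |R|+|D_bR|=O(r),
\end{equation}
where $\omega(s)=\sqrt3f^{1/3}+O(1/f)$ is real.

(iii) For bounded $b$, a term $z_j-z_i$ in $z_i'$ adds $b_j-b_i+O(f^{-1/2}|b_j-b_i|^2)$ to $b_i'$.
\end{lemma}

\begin{proof}
Put $\alpha=f^{1/3}$, $q=v/\alpha-1$, $p=(u-\alpha')/\alpha^2$ and $\ell=f'/f$. Since $|f'|\le1$, $|f''|\le1/f$ and $\kappa\le k/f$, we have $\ell,\kappa=O(f^{-1})$ and $\ell'=O(f^{-2})$. Substitution gives
\[
(q,p)'=\alpha X+\ell Y_1+\kappa Y_2+O(f^{-7/3}),
\]
\[
X=(p,\,1-(1+q)^3),\qquad Y_1=-(q,2p)/3,\qquad Y_2=-(0,p).
\]
Here and below the remainders also bound derivatives in the phase-space variables.

The field $X$ has Hamiltonian $h=p^2/2+3q^2/2+q^3+q^4/4$, whose only critical point is a nondegenerate minimum. So there is a global smooth coordinate $w$, with constant Jacobian, in which $|w|^2$ is the action of $h$ and $X=-i\Omega(|w|^2)w$ with $\Omega>0$. For a potential $\omega_0^2q^2/2+a_3q^3/3+a_4q^4/4$, the standard frequency correction \cite{ll} is $\Omega'(0)=3a_4/4\omega_0^2-5a_3^2/6\omega_0^4$. In our case
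\[
\Omega(0)=\sqrt3,\qquad \Omega'(0)=\tfrac14-\tfrac56=-\tfrac7{12}.
\]

Each $Y_m$ vanishes at the origin and has divergence $-1$. Its average over rotations of $w$ is therefore $\bar Y_m=(-\frac12+i\theta_m(|w|^2))w$, with $\theta_m$ real and smooth. We remove the rest by solving
\[
DG_m\,X-DX\,G_m=\bar Y_m-Y_m .
\]
Let $X_0=-iw$. The Lie derivative along $X_0$ is invertible on fields and functions of zero average. Let $G^0$ be the zero-average field whose Lie derivative is $(\bar Y_m-Y_m)/\Omega$, and solve $\Omega\,X_0\phi=d\Omega(G^0)$ for a function $\phi$. Then $G_m=G^0+\phi X_0$ is a smooth solution with $G_m(0)=0$.

The variable $\tilde w=w+(\ell G_1+\kappa G_2)/\alpha$ obeys
\[
\tilde w'=\alpha X+\ell\bar Y_1+\kappa\bar Y_2+O(f^{-7/3}).
\]
Define $b=f^{1/2}\tilde w$. Then
\[
b'=-i(\alpha\Omega-\ell\theta_1-\kappa\theta_2)b-\kappa b/2+R_0,
\]
where $\Omega$ and $\theta_m$ are evaluated at $|b|^2/f$, $R_0=O(f^{-11/6})$ and $D_bR_0=O(f^{-7/3})$. This gives the equation in (i), and expansion in $|b|^2/f$ gives (ii). The relation between $|b|$ and $J$ holds because $\tilde w-w$ and $\alpha'/\alpha^2$ are $O(f^{-4/3})$. Statement (iii) is Taylor's formula, since $(q,p)$ is affine in $z$.

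It remains to prove convexity. We have $h_{qq}h_p^2+h_{pp}h_q^2>0$ away from the origin, and the Hessian of $h$ is positive definite at the origin. Hence, on a given compact convex set, $\exp(C|w|^2)$ has a positive definite Hessian in $(q,p)$ for large $C$. This persists under the $C^2$-small change from $w$ to $\tilde w$.
\end{proof}

\subsection{Absorbing region}

The coupling cannot increase the maximum over the elements of a function with convex sublevel sets, because $\langle z\rangle$ lies in their convex hull. This also holds for a weighted mean, and for the averaging step of \eqref{gcml}. Put $\mathcal J(s)=\max_iJ(z_i(s),f(s))$.

\begin{lemma}\label{lem:abs}
There is $j_0$ such that the following holds for large $A$, all $\gamma\ge0$ and all $N$. Every solution satisfies $\mathcal J(nT)\le j_0$ for large $n$. For any fixed $j\ge j_0$ and large $A$, the bound $\mathcal J(0)\le j$ implies $\mathcal J(T)\le j$ and $\mathcal J\le2j$ on $[0,T]$. The statements at the times $nT$ also hold for the matched GCML.
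\end{lemma}

\begin{proof}
The function $V=\tilde u^2/2+v^4/4-fv$, with $\tilde u=u+\kappa v/2$, is convex in $z$. Along \eqref{scaled},
\[
V'+\frac\kappa2V=-\frac\kappa4\tilde u^2-\frac{3\kappa}8v^4+\frac{\kappa^2}4v\tilde u-f'v\le C\kappa^{-1/3}.
\]
So eventually $\max_iV\le C\nu^{-4/3}$, which gives $\mathcal J\le C_0/\nu$.

Next we use two inequalities. Let $\tau_H$ be the period of the frozen orbit of $H$, and let $\bar v$ be the time average of $v$ on it. A single oscillator obeys
\[
J'=\frac{\tau_H}{2\pi}\big[f'(\bar v-v)-\kappa u^2\big].
\]
The product of $\tau_H$ and the width of the orbit is invariant under scaling of $f$. It stays bounded as the energy tends to its minimum or to infinity, so it is uniformly bounded. Since $H$ is convex,
\begin{equation}\label{crude}
\mathcal J'\le C .
\end{equation}
In the region of Lemma~\ref{lem:nf}, part (i) gives
\begin{equation}\label{maxb}
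\big(\max_i|b_i|\big)'\le-\frac\kappa2\max_i|b_i|+C_Wf^{-11/6}.
\end{equation}

Suppose $\mathcal J(0)\le j$ with $j_0\le j\le C_0/\nu$. Take a small $\eta\le\pi/4C_0$ and put $s_1=\eta j\le T/4$. Use \eqref{crude} on $[0,s_1]$ and $[T-s_1,T]$. Between these intervals $f\ge2\eta j/\pi$, so \eqref{maxb} applies with $W=\pi/\eta$ as long as $\mathcal J\le2j$. We obtain $\mathcal J\le(1+C\eta)j+C_\eta$ throughout, and
\[
\mathcal J(T)\le(e^{-\pi k/2}+C\eta)j+C_\eta .
\]
Choose $\eta$ small and then $j_0$ large. Then $\mathcal J\le2j$ throughout, and $\mathcal J(T)$ is at most a fixed fraction of $j$. Iteration proves the lemma for the flows.

At the zeros of $f$, both $V$ and $J$ are even in $z$ and have convex sublevel sets. The same bounds therefore apply to \eqref{gcml}.
\end{proof}

From now on all amplitudes $b$ are bounded, and $L_0$ denotes a large fixed number.

\subsection{Shear of a single flow}

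\begin{lemma}\label{lem:shear}
On bounded sets of the $z$ plane, $\|DP\|\le C\Lambda$. For \eqref{limit}, every variation satisfies
\begin{equation}\label{dI}
\delta|b|^2(s)=\delta|b|^2(L_0)+O(L_0^{-1/3})\,|\delta b(L_0)|,\qquad s\ge L_0 .
\end{equation}
\end{lemma}

\begin{proof}
Write $I=|b|^2$. Linearization of \eqref{nf} gives
\[
|\delta b|'\le CK|\delta I|+Cr|\delta b|,\qquad (\delta I)'=-\kappa\,\delta I+O(r)|\delta b| .
\]
On $[L_0,T/2]$, $f$ is comparable to $s$. Let $m_1(s)=\sup_{[L_0,s]}|\delta I|$. Integration gives
\[
|\delta b(s)|\le C\big(|\delta b(L_0)|+s^{1/3}m_1\big),\qquad
m_1\le C|\delta b(L_0)|+CL_0^{-1/3}m_1 .
\]
Thus $m_1\le C|\delta b(L_0)|$ and $|\delta b(s)|\le Cs^{1/3}|\delta b(L_0)|$. For $\kappa=0$, inserting this in the equation for $\delta I$ gives \eqref{dI}.

On $[T/2,T-L_0]$, $f$ is comparable to $T-s$. Let $m_2$ be the supremum of $|\delta b|$ there. Then $|\delta I(s)|\le|\delta I(T/2)|+C(T-s)^{-2/3}m_2$. Since $\int K\,ds=O(\Lambda)$,
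\[
m_2\le C\Lambda|\delta b(L_0)|+CL_0^{-1/3}m_2 .
\]
Hence $m_2\le C\Lambda|\delta b(L_0)|$. The two remaining intervals have length $L_0$ and contribute bounded factors.
\end{proof}

\subsection{Passage through a zero of the force}

For \eqref{limit}, let $\psi(z)=\arg b(-L_0)$.

\begin{lemma}\label{lem:passage}
(i) The functions $I_\pm$ exist and are continuous, and $I_\pm(z)/J(z,0)\to1$ as $z\to\infty$.

(ii) Neither function has a positive local maximum. On any given annulus $0<\iota_1\le I_-\le\iota_2$, the pair $(I_-,\psi)$ is a continuous coordinate system if $L_0$ is large.

(iii) $I_-$ has exactly one zero $z_-$, and $0<I_+(z_-)<I_*(k)<\infty$ for every $k>0$.

(iv) If $\iota>I_+(z_-)$, the curve $\{I_-=\lambda\iota\}$ contains a point where $I_+<\iota$.
\end{lemma}

\begin{proof}
The symmetry $v(s)\to-v(-s)$ exchanges $I_+$ and $I_-$.

(i) For \eqref{limit}, the estimates \eqref{crude} and \eqref{maxb} are two-sided: $|J'|\le C$ and $\big||b|'\big|\le Cs^{-11/6}$. The second shows that $J(z(s),s)$ converges, uniformly on bounded sets. If $j=J(z,0)$ is large, use the first up to $s=\eta j$ and the second afterwards. This gives $J(z(s),s)=j(1+O(\eta))+O_\eta(1)$ for all $s\ge0$, with $\eta$ arbitrarily small.

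(ii) Take the radial variation $\delta b(L_0)=b(L_0)$ in \eqref{dI}. It shows that $I_+$ is strictly increasing along rays of the $b(L_0)$ plane, on any given annulus, if $L_0$ is large. The same holds backward in time for $I_-$. Both claims follow.

(iii) We first construct a zero of $I_+$. Put $\alpha=s^{1/3}$ and $\xi=v-\alpha$. Then
\[
\xi''+3\alpha^2\xi+3\alpha\xi^2+\xi^3=\tfrac29s^{-5/3}.
\]
The quantity
\[
E=\tfrac92s^{5/3}\Big[\tfrac12\xi'^2+\xi^2\big(\tfrac32\alpha^2+\alpha\xi+\tfrac14\xi^2\big)\Big]-\xi
\]
satisfies
\[
E'=\tfrac32s^{2/3}\Big[\tfrac52\xi'^2+\xi^2\big(\tfrac{21}2\alpha^2+6\alpha\xi+\tfrac54\xi^2\big)\Big].
\]
Both square brackets are nonnegative. Take the solution with $\xi=\xi'=0$, that is $b=0$, at $s=n$. On $(0,n]$ it has $E\le0$, and hence $\xi\ge0$. It also has $|b|\le Cs^{-5/6}$ on $[L_0,n]$. A subsequence converges as $n\to\infty$ to a solution with $I_+=0$ and $v\ge s^{1/3}$ for all $s>0$. Since $v$ is differentiable at $0$, we must have $v(0)>0$.

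Any two solutions with $I_+=0$ have $b=O(s^{-5/6})$. By \eqref{nf}, their difference obeys $|d|'\ge-Cs^{-5/3}|d|$. It tends to zero, so it vanishes. Thus the zero of $I_+$ is unique. Its mirror image $z_-$ is the unique zero of $I_-$ and has $v<0$. Therefore $I_+(z_-)>0$.

The admissible set in \eqref{Istar} is compact by (i) and contains a neighborhood of $z_-$. By (ii), $I_*>I_+(z_-)$.

(iv) The flow of \eqref{limit} preserves area. For small $\eta$ and large $s$, the set $\{z:J(z(s),s)\le\iota-\eta\}$ is connected, has area $2\pi(\iota-\eta)$, contains $z_-$, and lies in $\{I_+<\iota\}$. The same reasoning backward in time shows that $\{I_-\le\lambda\iota\}$ has area at most $2\pi\lambda\iota$. The first set is larger, so it meets $\{I_-=\lambda\iota\}$.
\end{proof}

Now let $\gamma=O(\Lambda)$, so that $g\to0$. On any fixed interval around a zero of $f$, each element converges to a solution of \eqref{limit}, uniformly in $N$ and in bounded initial data. We may therefore choose $L=L(A)\le\ln A$ tending to infinity so slowly that
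\begin{equation}\label{match}
|b_i(L)|^2=I_+(z_i)+o(1),\qquad |b_i(T-L)|^2=I_-(\hat z_i)+o(1).
\end{equation}
Note that $\int_L^{T-L}r\,ds=o(1)$.

\section{Coherent Phase}\label{sec:coherent}

\subsection{Linear stability and the matched GCML}

In both lattices, an infinitesimal difference from a coherent state is multiplied by $e^{-\pi\gamma}DP$ in each half period. By Lemmas~\ref{lem:abs} and \ref{lem:shear}, this is a contraction on the absorbing set when $Ce^{-\pi\gamma}\Lambda<1$.

In the GCML, finite differences obey
\[
z_i(n+1)-z_j(n+1)=e^{-\pi\gamma}\big[P(z_i(n))-P(z_j(n))\big].
\]
The absorbing set is convex, so they contract under the same condition. This proves Theorem~\ref{th1}(a). No such identity holds for the flows, because the coupling acts while the elements are being sheared.

\subsection{Frozen amplitude equation}

When $g$ and $K$ are comparable, the amplitudes follow, over times of order $1/g$, the system
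\begin{equation}\label{frozen}
\frac{d\zeta_i}{d\tau}=i|\zeta_i|^2\zeta_i+\langle\zeta\rangle-\zeta_i .
\end{equation}
Here $\max_i|\zeta_i|$ does not increase. Write $D=\max_{i,j}|\zeta_i-\zeta_j|$. For a pair with difference $d$ and midpoint $\zeta$,
\begin{equation}\label{pair}
|\zeta_i|^2\zeta_i-|\zeta_j|^2\zeta_j=\tfrac12(|\zeta_i|^2+|\zeta_j|^2)\,d+2\,\mathrm{Re}(\bar\zeta d)\,\zeta .
\end{equation}
It follows that $d|d|/d\tau\le(|\zeta|^2-1)|d|$.

\begin{lemma}\label{lem:frozen}
The following constants are independent of $N$.

(i) For each $M$ there are $\eta,\tau_1>0$ such that $\max_i|\zeta_i(0)|\le M$ and $D(0)\le\eta$ imply $D(\tau_1)\le D(0)/4$.

(ii) For each $\delta>0$ there is $\tau_2$ such that $\max_i|\zeta_i(0)|^2\le2-\delta$ implies $D(\tau_2)\le D(0)/4$.

Both statements remain true with $1/2$ in place of $1/4$ if terms $p_i$ are added to \eqref{frozen}, provided that $|p_i|\le\eta'$ and $|p_i-p_j|\le\eta'D$ with $\eta'$ small enough.
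\end{lemma}

\begin{proof}
Let $Z=\langle\zeta\rangle$ and $S=\langle|\zeta-Z|^2\rangle$. Averaging \eqref{frozen} and using Taylor's formula gives
\begin{equation}\label{mean}
\frac{dZ}{d\tau}=i|Z|^2Z+O(S),\qquad \frac{d}{d\tau}\langle|\zeta|^2\rangle=-2S .
\end{equation}

(i) On a bounded interval $D=O(\eta)$, and $Z$ rotates uniformly up to $O(\eta^2)$. In the rotating frame, with $\rho=|Z(0)|$, a difference obeys
\[
\frac{d}{d\tau}d=i\rho^2(d+\bar d)-d+O(\eta)|d| .
\]
The propagator of the main part has norm at most $(1+2M^2\tau)e^{-\tau}$. Choose $\tau_1$ to make this $1/8$ or less, and then choose $\eta$ small.

(ii) If $Z$ rotates exactly, with modulus $\rho$, an element obeys in the rotating frame
\begin{equation}\label{test}
\frac{d\beta}{d\tau}=i(|\beta|^2-\rho^2)\beta+\rho-\beta .
\end{equation}
For $\rho>0$, an equilibrium has the form $\beta=\rho\cos\theta\,e^{-i\theta}$, with either $\beta=\rho$ or $\rho^2\sin2\theta=2$. So for $\rho^2<2$, including $\rho=0$, the only equilibrium is the sink $\beta=\rho$. Orbits are bounded and the divergence is $-2$. By the Poincar\'e--Bendixson theorem and Bendixson's criterion, all orbits converge to the sink. By compactness, there is a time $\tau_3$ at which $|\beta-\rho|\le\eta/4$ for all $\rho^2\le2-\delta$ and $|\beta(0)|^2\le2$.

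By \eqref{mean}, $\int_0^\infty S\,d\tau\le1$. Among $n$ consecutive intervals of length $\tau_3$, one therefore has $\int S\,d\tau\le1/n$. On that interval every element follows a solution of \eqref{test} up to $O(1/n)$. For a fixed large $n$, we conclude that $D\le\eta$ at some time before $n\tau_3$. Up to that time $D$ has grown by at most $e^{n\tau_3}$. Afterwards it decays exponentially by (i). This gives $\tau_2$.

Finally, on a bounded interval the terms $p_i$ change each $\zeta_i$ by $O(\eta')$. By \eqref{pair}, each difference solves a linear equation whose coefficients are smooth in $\zeta_i,\zeta_j$. Gronwall's inequality shows that it changes by $O(\eta')D(0)$.
\end{proof}

\subsection{Synchronization above the boundary}

We now prove the upper bound in Theorem~\ref{th1}(b). Fix $c>c_*(k)$, let $\gamma\ge c\Lambda$, and consider any solution after it has entered the absorbing region. Let $D_b=\max_{i,j}|b_i-b_j|$.

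\emph{Step 1: very strong coupling.} Lemma~\ref{lem:nf} and \eqref{pair} give
\begin{equation}\label{diam}
D_b'\le\big(CK+Cr-g+Cgf^{-1/2}\big)D_b\le(CK+Cr-g/2)D_b
\end{equation}
on $[L_0,T-L_0]$. Within $L_0$ of a zero of $f$, differences of the $z_i$ obey a linear equation with bounded coefficients and extra damping $g$. They grow there by at most a constant factor. The factor over a half period is thus at most $C\exp(C\Lambda-\pi\gamma/4)$. This proves synchronization for $\gamma\ge C_1\Lambda$ with $C_1$ large. From now on $c\Lambda\le\gamma\le C_1\Lambda$.

\emph{Step 2: size of the ringing.} By \eqref{maxb} and \eqref{match},
\[
\max_iI_-(\hat z_i)\le\lambda\max_iI_+(z_i)+o(1).
\]
Let $\bar I$ be the upper limit of $\max_iI_+(z_i)$ over successive half periods. Passing to an accumulation point gives a $z$ with $I_+(z)=\bar I$ and $I_-(z)\le\lambda\bar I+o(1)$. By compactness and \eqref{Istar}, $\bar I\le I_*+o(1)$. Hence, in all late half periods, $|b_i|^2\le I_*e^{-kt}+o(1)$ on $[L,T-L]$. At $t=t_k$ this gives
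\[
\frac Kg|b_i|^2\le\frac{2c_*(k)}c+o(1).
\]
So there are $\delta>0$ and a fixed window $|t-t_k|\le t_1$ in which $K|b_i|^2/g\le2-\delta$.

\emph{Step 3: contraction in the window.} Fix a small $t_0>0$. Starting at any $s_0$ with $t_0\le\nu s_0\le\pi-t_0$, put
\[
\tau=g(s-s_0),\qquad \zeta_i=\sqrt{K(s_0)/g}\;e^{i\int\omega\,ds}\,b_i .
\]
On bounded $\tau$ intervals, $K(s)/K(s_0)-1$, $\kappa/g$, $r/g$ and $f^{-1/2}$ all tend to zero. By Lemma~\ref{lem:nf}, the $\zeta_i$ obey \eqref{frozen} with perturbations of the kind allowed in Lemma~\ref{lem:frozen}.

The window contains about $2t_1\gamma/\tau_2$ intervals of length $\tau_2$. On each of them $D_b$ is halved. So the window multiplies $D_b$ by at most $e^{-c_1\Lambda}$, where $c_1>0$ does not depend on $t_0$.

\emph{Step 4: the rest of the cycle.} After the window, $D_b$ is exponentially small. While $t$ stays at distance at least $t_0$ from the zeros of the force, Lemma~\ref{lem:frozen}(i) shows that $D_b$ grows by at most a constant factor. Within $t_0$ of a zero, the estimates of Step~1 bound the growth by $C\exp(Ct_0^{1/3}\Lambda)$.

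Choose $t_0$ so that $Ct_0^{1/3}\le c_1/2$. Then $D_b$ remains exponentially small until the next window, as Lemma~\ref{lem:frozen}(i) requires. The factor from the start of one window to the start of the next is at most $Ce^{-c_1\Lambda/2}<1$. Every solution therefore synchronizes exponentially. \qed

\section{Two-Clustered Dynamics}\label{sec:two}

\subsection{Low-amplitude branch of the minority}

Let $z_1$ be the majority cluster and $z_2$ the minority, with weights $1-\vartheta$ and $\vartheta$. We allow $\vartheta=0$, in which case $\hat z_1=P(z_1)$. In this section $o(1)$ refers to
\[
A\to\infty,\qquad\gamma\to\infty,\qquad\gamma\vartheta\to0,\qquad\text{with }\gamma\le c\Lambda .
\]

\begin{lemma}\label{lem:two}
Let $z_1$ range over a fixed closed topological rectangle and $z_2$ over a fixed compact set, such that always
\begin{equation}\label{cond}
I_+(z_1)>I_+(z_2),\qquad I_+(z_1)>\frac{24c}{7\mu(k)} .
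\end{equation}
Then, uniformly,
\begin{equation}\label{images}
I_-(\hat z_1)=\lambda I_+(z_1)+o(1),\qquad \hat z_2=z_-+o(1).
\end{equation}
The angle $\psi(\hat z_1)$ has a real lift $\Psi$, continuous in the initial data and in $A$, with
\begin{equation}\label{phase}
\Psi=-\Theta_0A^{1/3}+\Theta_1\Lambda\big(I_+(z_1)+o(1)\big).
\end{equation}
Here $\Theta_0=\sqrt3\int_0^\pi(\sin t)^{1/3}dt$ and $\Theta_1=\frac7{12}\int_0^\pi e^{-kt}(\sin t)^{-2/3}dt$.
\end{lemma}

\begin{proof}
Write $b_1=\rho e^{i\varphi}$. By Lemma~\ref{lem:nf}, while $\rho$ is bounded away from zero,
\[
\rho'=-\kappa\rho/2+O(r+g\vartheta),\qquad \varphi'=-\omega+K\rho^2+O(r+g\vartheta).
\]
Since $gT\vartheta=\pi\gamma\vartheta\to0$, \eqref{match} gives $\rho^2=e^{-kt}I_+(z_1)+o(1)$ on $[L,T-L]$. This proves the first part of \eqref{images}.

For large $L_0$, $\rho$ stays away from zero on all of $[L_0,T-L_0]$. The angle $\varphi(L_0)$ has a bounded continuous lift on the rectangle, and $\psi(\hat z_1)=\varphi(T-L_0)+o(1)$ modulo $2\pi$. Integrating $\varphi'$ gives \eqref{phase}.

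In the frame of the majority, the minority amplitude $\beta=b_2e^{-i\varphi}$ obeys, on $[L,T-L]$,
\[
\beta'=\Phi(\beta)+O(r)+o(g),\qquad \Phi(\beta)=iK(|\beta|^2-\rho^2)\beta+g(\rho-\beta).
\]
By \eqref{cond} and the definition of $\mu$, the ratio $2g/K\rho^2$ stays below a constant less than $1$. We can thus define $\theta\in(\pi/4,\pi/2)$, bounded away from $\pi/4$, and the low-amplitude branch $\beta_0$ by
\[
\sin2\theta=\frac{2g}{K\rho^2},\qquad \beta_0=\rho\cos\theta\,e^{-i\theta}.
\]
Then $\Phi(\beta_0)=0$. Also $|\beta_0'|\le C(|\rho'|+gf^{-1/3})=O(r)+o(g)$.

For $d=\beta-\beta_0$ we have the identity
\[
\Phi(\beta)=iK(|\beta|^2-\rho^2)d+iK\big(|d|^2+2\,\mathrm{Re}(\bar\beta_0d)\big)\beta_0-gd .
\]
Hence $\mathrm{Re}(\bar d\,\Phi)\le(K|\beta_0||d|+K|\beta_0|^2-g)|d|^2$. Put $\varrho=\rho(\sin\theta-\cos\theta)$, which is bounded away from zero. Since $g=K\rho^2\sin\theta\cos\theta$, we obtain
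\begin{equation}\label{track}
|d|'\le-\frac{g}{\rho\sin\theta}\,|d|\,(\varrho-|d|)+O(r)+o(g).
\end{equation}

At $s=L$ we have $\beta_0=o(1)$, $\varrho^2=I_+(z_1)+o(1)$ and $|d|^2=I_+(z_2)+o(1)$. So $|d|$ starts a fixed distance below $\varrho$. Take $t_0>0$ so small that $\varrho$ loses at most half of this margin for $t\le t_0$.

For any small fixed $\eta>0$, \eqref{track} gives $|d|'\le-c_\eta g+Cr$, with $c_\eta>0$, whenever $\eta\le|d|\le\varrho-\eta$. Now $\int r\,ds=o(1)$, while the integral of $g$ up to $t=t_0$ is asymptotic to $\gamma t_0\to\infty$. Therefore $|d|\le\eta$ at some time before $t_0$, and $|d|$ never exceeds $2\eta$ afterwards. In other words,
\begin{equation}\label{onbranch}
\beta=\beta_0+o(1)\qquad\text{for }t\ge t_0,\ s\le T-L .
\end{equation}
At $s=T-L$, again $\beta_0=o(1)$. Thus $I_-(\hat z_2)=o(1)$, and Lemma~\ref{lem:passage}(i),(iii) give $\hat z_2=z_-+o(1)$.
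\end{proof}

\subsection{Periodic two-clustered solutions}

We prove Theorem~\ref{th2}. Choose $k'>k$ such that $\iota=I_*(k')$ exceeds $24c/7\mu(k)$. By Lemma~\ref{lem:passage}(iii), $\iota>I_+(z_-)$.

A maximizer in \eqref{Istar} for $k'$ has $I_+=\iota$ and $I_-<\lambda\iota$. Since $I_+$ has no positive local maximum, its maximum over $\{I_-\le\lambda\iota\}$ exceeds $\iota$ and is attained on the curve $\{I_-=\lambda\iota\}$. By Lemma~\ref{lem:passage}(iv), this curve also contains a point with $I_+<\iota$. So, for small $\delta$, it contains an arc along which $I_+$ runs from $\iota-\delta$ to $\iota+\delta$ without leaving that range.

Thicken the arc to a rectangle $B$ in the coordinates $(I_-,\psi)$. Make it so thin that $|I_+-\iota|\le2\delta$ on $B$, and that $I_+-\iota$ has opposite strict signs on the two ends. Let $B_2$ be a small closed disc centered at $z_-$. For small $\delta$, Lemma~\ref{lem:two} applies on $B\times B_2$.

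Let $n$ be the integer nearest to $(-\Theta_0A^{1/3}+\Theta_1\Lambda\iota)/2\pi$, and define
\begin{equation}\label{F}
F_2=\frac{\Psi-\psi(z_1)-2\pi n}{\Theta_1\Lambda},\qquad
F_1=I_-(z_1)-I_-(\hat z_1)+\lambda F_2,\qquad F_3=z_2-\hat z_2 .
\end{equation}
By \eqref{images} and \eqref{phase},
\[
(F_1,F_2,F_3)=\big(I_-(z_1)-\lambda\iota,\ I_+(z_1)-\iota,\ z_2-z_-\big)+o(1).
\]
The limiting map has no zero on the boundary of $B\times B_2$. Its first two components change sign between opposite sides of $B$, so its degree is $\pm1$. The sign depends on whether $I_+$ rises or falls with $\psi$ along the arc.

Hence $F$ has a zero once $A$ and $\gamma$ are large and $\gamma\vartheta$ is small. At this zero $\hat z_1=z_1$ and $\hat z_2=z_2$. The solution changes sign after time $\pi$, so it is $2\pi$-periodic. The clusters are distinct by \eqref{cond}. \qed

Taking $\gamma=c\Lambda$, $m=1$ and $N\ge\gamma/\sigma_0$ gives a solution that never synchronizes. This completes the proof of Theorem~\ref{th1}(b).

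\subsection{Two-clustered attractors}

We prove Theorem~\ref{th3}. We first find a stable majority orbit at $\vartheta=0$, using the link between index and stability for damped oscillators (compare \cite{ortega}). We then add the minority.

\emph{Step 1: a rectangle around the maximum.} Take $k_l\downarrow k$. By hypothesis $I_*(k_l)\to I_*$, and we may assume that maximizers in \eqref{Istar} for $k_l$ converge to a point $z_*$. Then $I_+(z_*)=I_*$ and $I_-(z_*)\le\lambda I_*$.

By \eqref{Istar}, $I_+\le I_*$ wherever $I_-\le\lambda I_*$. By Lemma~\ref{lem:passage}(ii), $I_+<I_*$ wherever $I_-<\lambda I_*$. So $z_*$ lies on the curve $\{I_-=\lambda I_*\}$. By Lemma~\ref{lem:passage}(iv), $I_+$ is not constant on this curve.

We can therefore choose a rectangle $Q$ in the coordinates $(I_-,\psi)$, with $z_*$ in its interior, such that $I_+<I_*$ on its two ends and on its inner side $I_-=\mathrm{const}$. We can also make $I_+$ so close to $I_*$ on $Q$ that \eqref{cond} holds on $Q\times B_2$.

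Fix $\iota=I_*(k_l)$ with $l$ large. Then $\iota$ exceeds $I_+$ on those three sides, the segment $Q\cap\{I_-=\lambda\iota\}$ lies strictly between the inner and outer sides, and
\begin{equation}\label{close}
I_*-\iota<\Theta_0/3\Theta_1 .
\end{equation}
As before, the maximum of $I_+$ over $Q\cap\{I_-\le\lambda\iota\}$ exceeds $\iota$. It must be attained on that segment. So $I_+$ crosses $\iota$ both upward and downward along the segment.

\emph{Step 2: a stable fixed point of $P$.} At $A=A_0$, apply \eqref{F} with $\vartheta=0$ to a rising arc and to a falling arc. The pair $(F_1,F_2)$ is the same invertible linear transform of the displacement of $P$ on both rectangles, and it has opposite degrees on them. So on one rectangle the fixed points with winding number $n$ have total index $+1$.

A real-analytic, dissipative, periodic planar system with negative divergence has finitely many solutions of the forcing period \cite{ns}. Hence the fixed points of $P$ are isolated, and one of them in $Q$ has positive index. Put
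\[
\Delta=\det(1-DP)=1+\lambda-\mathrm{tr}\,DP .
\]
At this fixed point $\Delta\ge0$. If $\Delta=0$, the multipliers are $1$ and $\lambda$. A positive index then means that the point attracts from both sides on its center manifold, so it is asymptotically stable.

If $\Delta>0$, continue the fixed point by the implicit function theorem as $A$ increases. Along the branch, $\Psi-\psi=2\pi n$ is constant. For $A\le A_0+A_0^{3/4}$, \eqref{images} and \eqref{phase} give
\[
I_+=\iota+\frac{\Theta_0}{\Theta_1}\,\frac{A^{1/3}-A_0^{1/3}}{\Lambda}+o(1),\qquad I_-=\lambda I_++o(1).
\]
The second relation and \eqref{Istar} imply $I_+\le I_*+o(1)$. Thus $\iota-o(1)\le I_+\le I_*+o(1)$, and the branch stays away from the boundary of $Q$.

At $A=A_0+A_0^{3/4}$, the first relation would give $I_+=\iota+\Theta_0/3\Theta_1+o(1)$, which contradicts \eqref{close}. So $\Delta$ must approach zero earlier. Where $\Delta$ is small and positive, $|\mathrm{tr}\,DP|<1+\lambda$, and the fixed point is a sink.

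In either case, $P$ has an asymptotically stable fixed point $z_1\in Q$ for some $A$ in the required interval.

\emph{Step 3: the minority.} Keep $\vartheta=0$ and this $z_1$. By \eqref{images}, the map $z_2\mapsto\hat z_2$ sends $B_2$ into itself, so it has a fixed point. Along the corresponding orbit, \eqref{nf} and the coupling give
\[
|\delta b_2|'\le\big(K|b_2|^2-g+Cr+Cgf^{-1/2}\big)|\delta b_2| .
\]
We have $K|\beta_0|^2=g\cot\theta\le(1-\delta_1)g$ for a fixed $\delta_1>0$. Since $t_0$ in \eqref{onbranch} can be arbitrarily small,
\[
\int K|b_2|^2ds\le(1-\delta_1)\pi\gamma+o(\Lambda).
\]
The minority multipliers are therefore at most $C\exp(-\delta_1\pi c\Lambda+o(\Lambda))<1$ in modulus. So $(z_1,z_2)$ is an asymptotically stable fixed point of the two-cluster map at $\vartheta=0$.

\emph{Step 4: positive $\vartheta$ and splitting of the clusters.} For nearby $A$ and small $\vartheta>0$, the two-cluster map has an asymptotically stable compact invariant set arbitrarily close to $(z_1,z_2)$.

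An infinitesimal difference inside a cluster obeys the variational equation of one oscillator along that cluster's orbit, with extra damping $\gamma$. At $\vartheta=0$, for the minority, this is the contracting equation of Step~3. For the majority, its multipliers are $e^{-\pi\gamma}$ times those of $P$, which have modulus at most one. In adapted norms, both contractions persist in a neighborhood of $(z_1,z_2)$ and for nearby parameters.

Differences inside each cluster thus decay exponentially, and they affect the cluster means only at second order. Hence the invariant set is asymptotically stable in $\mathbb R^{2N}$. \qed

\section{Conclusion}

We have located the boundary of the globally coherent phase of the Duffing GCFL at $\gamma_c\sim c_*(k)A^{1/12}$, for all but countably many $k$. The upper and lower bounds meet for a simple reason. At each zero of the force the majority cluster is set ringing, and a minority can stay on the low-amplitude branch of this drive as long as $K\rho^2>2g$. If the inequality fails during some fixed part of every cycle, the whole lattice synchronizes there.

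The matched GCML has the same elements and the same linear stability, yet all its orbits synchronize once $\gamma$ exceeds $(\ln A)/12\pi+C$. Between this value and $\gamma_c$, large lattices of flows have two-clustered solutions while the maps have none. The correspondence observed in \cite{sm} is therefore exact for the linear stability of the coherent state, but it fails for the phase diagram at large forcing.

These results concern the continuous-time model as $A\to\infty$, and they make no numerical prediction at $A=7.5$. The constant $I_*(k)$ is characterized by \eqref{Istar} but is not evaluated in closed form. The basin volumes of the attractors, the boundary at fixed $N$, and a proof of the $\vartheta$-bifurcation seen in \cite{sm} are not addressed here.

\end{document}
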